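\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lap}{\triangle}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{The Gauss-Bonnet Theorem for Noncommutative Two Tori With a Measurable Weyl Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We replace the smoothness hypothesis in the Gauss-Bonnet theorem of Connes-Tretkoff and Fathizadeh-Khalkhali by a necessary and sufficient condition. Let $k=e^{h/2}$ be a Weyl factor on $\mathbb{T}_\theta^2$ with $h\in L^1$ and $e^{-h}\in L^p$ for some $p>1$. We show that the spectral zeta function continues to the right half plane with a single pole, and tends to $-1$ at the origin, exactly when the energy of $k$ truncated at level $\Lambda$ is $o(\log\Lambda)$. For bounded $h$ we compute $\zeta(0)$, which can be any number in $[-1,\infty)$, and we prove that the heat trace form of the theorem holds exactly when $k$ lies in the little Besov space $b^1_{2,\infty}$.
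\end{abstract}

\section{Introduction}

In this paper we determine which Weyl factors satisfy the Gauss-Bonnet theorem for the noncommutative two torus $\mathbb{T}^2_\theta$. That theorem is due to Connes and Tretkoff \cite{CT} for $\tau=i$, and to Fathizadeh and Khalkhali \cite{FK} for every $\tau=\tau_1+i\tau_2$ with $\tau_2>0$. It concerns the Laplacian $\lap'\sim k\lap k$ of a smooth Weyl factor $k=e^{h/2}$, and can be put in either of two forms, where $\tau_0$ is the canonical trace:
\begin{itemize}
\item[(Z)] the zeta function $\zeta$ of $\lap'$ continues meromorphically to $\re s>0$ with $s=1$ as its only pole, and $\zeta(s)\to-1$ as $s\downarrow0$;
\item[(H)] $\Tr e^{-t\lap'}=\dfrac{\pi\tau_0(k^{-2})}{\tau_2\,t}+o(1)$ as $t\downarrow0$.
\end{itemize}

We assume only that $h\in L^1$ and that $\rho=e^{-h}\in L^p$ for some $p>1$. Writing $x_n$ for the Fourier coefficients of $x$, indexed by $n\in\mathbb Z+\tau\mathbb Z$, we introduce the truncated energy
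\begin{equation}\label{energy}
\E_\Lambda(\rho)=\frac{\pi}{2\tau_2}\int_0^\infty \mu\,D_{\Lambda\mu}\big((\mu+\rho)^{-1}\big)\,d\mu,
\qquad D_N(x)=\sum_n\min(|n|^2,N)\,|x_n|^2 .
\end{equation}
Our first main result, Theorem \ref{zetathm}, says that
\[
\text{(Z)}\iff \E_\Lambda(\rho)=o(\log\Lambda)\quad\text{as }\Lambda\to\infty .
\]
In particular (Z) holds for every selfadjoint $h$ in the Sobolev space $H^1$, bounded or not. For bounded $h$ we also obtain the formula
\[
\zeta(0)+1=\lim_{\Lambda\to\infty}\frac{\E_\Lambda(\rho)}{\log\Lambda}
\]
whenever the limit exists, where $\zeta(0)$ means the limit from the right. Our second main result, Theorem \ref{heatthm}, characterizes (H) for bounded $h$. In this case the two criteria read
\[
\text{(Z)}\iff\sum_{|n|<N}|n|^2|k_n|^2=o(\log N),\qquad
\text{(H)}\iff\sum_{N\le|n|<2N}|n|^2|k_n|^2=o(1).
\]
The last condition defines the little Besov space $b^1_{2,\infty}$, which is strictly larger than $H^1$. Thus both forms hold for Lipschitz Weyl factors, whereas every value $\zeta(0)\in[-1,\infty)$ is taken by a Weyl factor that is H\"older of all orders less than one (Corollary \ref{example}). We do not characterize (H) for unbounded $h$.

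The pseudodifferential calculus of \cite{CT,FK} is not available at this regularity. We compare the determinant of $\lap+\lambda\rho$ with its value for frozen coefficients. The difference of their logarithms is bounded below by a Golden-Thompson inequality and is evaluated through a variational identity for the resolvent. The smooth theorem is not used.

For smooth data, Connes and Moscovici \cite{CM} gave a variational proof of the Gauss-Bonnet theorem, and the untruncated energy is, up to sign, the functional in their formula for the Ray-Singer determinant. The theorem has been extended to Heisenberg modules \cite{LM} and to some metrics that are not conformally flat \cite{DS,GK}, again with smooth coefficients. For rough coefficients on noncommutative tori there are Cwikel estimates and leading order Weyl laws \cite{MP,LZ}. The closest work on ordinary surfaces is that of Park, Pfeffer and Sheffield \cite{PPS}, who prove the Polyakov-Alvarez formula for Lipschitz conformal factors, also by comparison with frozen coefficients. The idea that heat trace asymptotics detect regularity is due, for Schr\"odinger potentials, to Smith and Zworski \cite{SZ}. Our results hold for all real $\theta$, including $\theta=0$.

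\section{Preliminaries}

Let $A_\theta$ be generated by unitaries with $VU=e^{2\pi i\theta}UV$, and let $\alpha$ be the canonical action of $\mathbb R^2$, with generators $\delta_1,\delta_2$. We write $L^p$, $1\le p\le\infty$, for the noncommutative Lebesgue spaces of $\tau_0$. Their elements act by left multiplication in $L^2$, whose inner product is $\langle x,y\rangle=\tau_0(y^*x)$.

For $n=n_1+\tau n_2$ in the lattice $\Gamma=\mathbb Z+\tau\mathbb Z\subset\mathbb R^2$, put $e_n=U^{n_1}V^{n_2}$ and $x_n=\langle x,e_n\rangle$. The $*$-derivations
\[
\nabla_1=i(\delta_1+\tau_1\delta_2),\qquad \nabla_2=i\tau_2\delta_2
\]
satisfy $\nabla e_n=in\,e_n$. If $\partial=\delta_1+\tau\delta_2$, then $\lap=\partial^*\partial=-\nabla_1^2-\nabla_2^2$ and $\|\partial x\|_2^2=\|\nabla x\|_2^2=\sum|n|^2|x_n|^2$. The space $H^1$ consists of the $x\in L^2$ for which this sum is finite, and $H^{-1}$ is its dual.

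The operator $e^{-u\lap}$ is a Gaussian average of the automorphisms $\alpha_y$. Hence it preserves order bounds, and $\|\nabla e^{-u\lap}x\|_\infty\le Cu^{-1/2}\|x\|_\infty$. By Poisson summation, $\Theta(u)=\sum_ne^{-u|n|^2}$ satisfies
\begin{equation}\label{poisson}
\sum_ne^{-u|n+\xi|^2}\le\Theta(u),\qquad \Theta(u)\ge\frac{\pi}{\tau_2u},\qquad
\Theta(u)=\frac{\pi}{\tau_2u}+O(e^{-c/u})\quad(u\to0).
\end{equation}
The flat zeta function $\zeta_0(s)=\sum_{n\ne0}|n|^{-2s}$ has its only pole at $s=1$, and $\zeta_0(0)=-1$.

\begin{definition}
A Weyl factor $k=e^{h/2}$ is admissible if $h=h^*\in L^1$ and $\rho=e^{-h}\in L^p$ for some $p>1$. It is called bounded if $h\in L^\infty$.
\end{definition}

We fix an admissible $k$ and, decreasing $p$ if necessary, assume $1<p<2$. The constants in $\lesssim$ and $\asymp$ may depend on $\tau$, $p$ and $k$. Let $\mathcal H_\varphi$ be the Hilbert space of the functional $\varphi(x)=\tau_0(x\rho)$. The Laplacian $\lap'$ is the operator in $\mathcal H_\varphi$ associated with the form $\|\partial x\|_2^2$ on $H^1$. For smooth $k$ this is the operator of \cite{FK}.

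\begin{lemma}\label{basic}
For $r>0$ the operator $T_r=(\lap+r)^{-1/2}\rho(\lap+r)^{-1/2}$ satisfies
\begin{equation}\label{schatten}
\Tr T_r^p\le\tau_0(\rho^p)\sum_n(|n|^2+r)^{-p},
\end{equation}
and $\lap+\rho\asymp\lap+1$ as forms on $H^1$. The operator $\lap'$ is well defined, and its eigenvalues $0=\lambda_0<\lambda_1\le\cdots$ are the min-max values of $\|\nabla x\|_2^2/\|\rho^{1/2}x\|_2^2$. The series $\zeta(s)=\sum_{j\ge1}\lambda_j^{-s}$ converges for $\re s>1$.
\end{lemma}

\begin{proof}
For bounded $\rho$, \eqref{schatten} is the Lieb-Thirring inequality $\Tr(ABA)^p\le\Tr A^pB^pA^p$ for positive $A,B$ and $p\ge1$ \cite{LT}. The general case follows by monotone truncation. So $x\mapsto\rho^{1/2}x$ is compact from $H^1$ to $L^2$, and it is injective. Moreover
\[
|x_0|\tau_0(\rho)^{1/2}\le\|\rho^{1/2}x\|_2+\|\rho^{1/2}(x-x_0)\|_2\le\|\rho^{1/2}x\|_2+C\|\nabla x\|_2,
\]
which gives the equivalence of forms. The involution $x\mapsto x^*$ preserves $\|\nabla x\|_2$ and turns the norm of $\mathcal H_\varphi$ into $\|\rho^{1/2}x\|_2$. Hence the form defining $\lap'$ is closed and has the stated eigenvalues. If $\lambda_j(r)^{-1}$ are the eigenvalues of $T_r$, then $\lambda_j+1\gtrsim\lambda_j(1)$ by min-max. Thus $\sum_{j\ge1}\lambda_j^{-p}<\infty$, and $p$ can be taken arbitrarily close to $1$.
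\end{proof}

As $\Lambda\to\infty$, the quantity $\E_\Lambda=\E_\Lambda(\rho)$ of \eqref{energy} increases to the \emph{energy}
\[
\E(\rho)=\frac{\pi}{2\tau_2}\int_0^\infty\mu\,\|\nabla(\mu+\rho)^{-1}\|_2^2\,d\mu\in[0,\infty].
\]
A change of variable shows that $\E(\lambda\rho)=\E(\rho)$ for $\lambda>0$.

\begin{lemma}\label{energylemma}
Every selfadjoint $h\in H^1$ defines an admissible Weyl factor, and $\E(\rho)\le\frac{\pi}{12\tau_2}\|\nabla h\|_2^2$. For every bounded Weyl factor, $\E_\Lambda\asymp D_\Lambda(\rho)\asymp D_\Lambda(k)$.
\end{lemma}

\begin{proof}
For $h\in H^1$, the Hausdorff-Young and H\"older inequalities give $\|h\|_q\le C\sqrt q\,\|h\|_{H^1}$ for $q\ge2$. So $e^{|h|}$ lies in every $L^p$ with $p<\infty$.

For any $h$, the joint spectral measure at $1$ of left multiplication by $h$ and right multiplication by $\alpha_y(h)$ represents $\|f(h)-\alpha_yf(h)\|_2^2$ as an integral of $|f(x)-f(x')|^2$. Averaging over $y$, we obtain positive measures $\nu_N$ on $\mathrm{Sp}(h)^2$, independent of $f$, with
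\[
N\big\langle(1-e^{-\lap/N})f(h),f(h)\big\rangle=\int|f(x)-f(x')|^2\,d\nu_N(x,x').
\]
The left side is comparable to $D_N(f(h))$ and increases to $\|\nabla f(h)\|_2^2$ as $N\to\infty$. For $f_\mu(x)=(\mu+e^{-x})^{-1}$ we have $\int_0^\infty\mu f_\mu'(x)^2d\mu=1/6$, hence $\int_0^\infty\mu|f_\mu(x)-f_\mu(x')|^2d\mu\le(x-x')^2/6$. This proves the bound on $\E(\rho)$.

If $h$ is bounded, the same formula gives $D_N(k)\asymp D_N(\rho)$ and $D_N((\mu+\rho)^{-1})\asymp(1+\mu)^{-4}D_N(\rho)$. It remains to use $\min(1,\mu)D_\Lambda\le D_{\Lambda\mu}\le\max(1,\mu)D_\Lambda$.
\end{proof}

\section{Resolvents and $\zeta(0)$}

In this section we express the zeta function and the heat trace through a single function $\Phi$ on the sector $S=\{\lambda\ne0:|\arg\lambda|\le3\pi/4\}$. For $\lambda\in S$ and $x,y\ge0$ one has $|x+\lambda y|\gtrsim x+|\lambda|y$. Hence $\lap+r+\lambda\rho:H^1\to H^{-1}$ is invertible for $r>0$, by the Lax-Milgram lemma. We put
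\[
d_n(r)=\tau_0\big((|n|^2+r+\lambda\rho)^{-1}\big)-\big\langle(\lap+r+\lambda\rho)^{-1}e_n,e_n\big\rangle,
\qquad \Phi(\lambda)=\sum_n\int_0^\infty d_n(r)\,dr .
\]
Let $g(x)=\log(1+x)-x$ and $\psi(x)=-xg'(x)=x^2/(1+x)$. Both are $O(|x|^p)$ on $S$.

\begin{lemma}\label{det}
The sum and integral defining $\Phi$ converge absolutely, and there are constants $\kappa,\kappa'$ such that
\begin{equation}\label{phi}
\Phi(\lambda)=\sum_{j\ge1}g(\lambda/\lambda_j)-\sum_{n\ne0}\tau_0\big(g(\lambda\rho/|n|^2)\big)+\kappa+\kappa'\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\lambda$ and write $m=|n|^2+r$. Since $(1+x)^{-1}=1-x+\psi(x)$ and $\langle T_re_n,e_n\rangle=\tau_0(\rho)/m$,
\begin{equation}\label{dpsi}
d_n(r)=m^{-1}\big[\tau_0(\psi(\lambda\rho/m))-\langle\psi(\lambda T_r)e_n,e_n\rangle\big].
\end{equation}
So \eqref{schatten} gives $\sum_n|d_n(r)|=O(r^{-p})$ for $r\ge1$. For $r\le1$ the resolvents $G_r=(\lap+r+\lambda\rho)^{-1}$ are uniformly bounded from $H^{-1}$ to $H^1$ by Lemma \ref{basic}, hence bounded in Hilbert-Schmidt norm on $L^2$. Therefore $G_r-G_1=(1-r)G_rG_1$ is bounded in trace norm, and comparison with $r=1$ gives $\sum_n|d_n(r)|\le C+\tau_0(|r+\lambda\rho|^{-1})$. This is integrable on $(0,1)$ because $h\in L^1$.

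Now let
\[
\Phi_r=\Tr g(\lambda T_r)-\sum_n\tau_0\big(g(\lambda\rho/(|n|^2+r))\big).
\]
In Hilbert-Schmidt norm, $\partial_rT_r=-\frac12((\lap+r)^{-1}T_r+T_r(\lap+r)^{-1})$. Hence $\partial_r\Phi_r=-\sum_nd_n(r)$ by \eqref{dpsi}. Since $\Phi_r\to0$ as $r\to\infty$, we get $\Phi(\lambda)=\lim_{r\to0}\Phi_r$.

By min-max, $\lambda_j(r)$ decreases to $\lambda_j$ as $r\downarrow0$. So the terms of $\Phi_r$ with $j\ge1$ and $n\ne0$ tend to the two series in \eqref{phi}. The remaining terms are
\[
\log\Big(1+\frac{\lambda}{\lambda_0(r)}\Big)-\tau_0\Big(\log\Big(1+\frac{\lambda\rho}{r}\Big)\Big)
+\lambda\Big(\frac{\tau_0(\rho)}r-\frac1{\lambda_0(r)}\Big).
\]
The operator $rT_r$ tends in norm to $\tau_0(\rho)$ times the projection on the constants, so $r/\lambda_0(r)\to\tau_0(\rho)$. Thus the difference of logarithms tends to $\kappa=\log\tau_0(\rho)+\tau_0(h)$. The last bracket does not involve $\lambda$, and it has a limit $\kappa'$ because $\Phi_r$ does.
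\end{proof}

Let $\mathcal C$ be the contour that comes in along $\arg z=-3\pi/4$, follows the unit circle through $z=1$, and leaves along $\arg z=3\pi/4$. Set
\[
R(t)=\Tr e^{-t\lap'}-\tau_0\big(\Theta(t/\rho)\big),\qquad \M(s)=\int_1^\infty\Phi(\lambda)\lambda^{-s-1}d\lambda .
\]

\begin{lemma}\label{transforms}
For $t,\lambda>0$,
\begin{equation}\label{heat}
R(t)=-\frac1{2\pi i}\int_{\mathcal C}e^z\Phi(z/t)\,dz,\qquad \Phi''(\lambda)=-\int_0^\infty te^{-\lambda t}R(t)\,dt .
\end{equation}
For $1<\re s<p$,
\begin{equation}\label{zeta}
\zeta(s)=\frac{s\sin\pi s}{\pi}\,\M(s)+Z(s),
\end{equation}
where $Z$ is meromorphic in $0<\re s<p$ with $s=1$ as its only pole, and $Z(s)=-1+O(s)$ as $s\downarrow0$.
\end{lemma}

\begin{proof}
Both identities in \eqref{heat} hold with $g(\lambda/x)$ and $e^{-tx}$ in place of $\Phi(\lambda)$ and $R(t)$, for any $x>0$, and affine functions of $\lambda$ contribute nothing. They follow by summing in \eqref{phi}. Likewise $\int_0^\infty g(x)x^{-s-1}dx=\pi/(s\sin\pi s)$ for $1<\re s<2$, which gives \eqref{zeta} with
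\[
Z(s)=\tau_0(\rho^s)\zeta_0(s)+\frac{s\sin\pi s}{\pi}\Big(\int_0^1(\Phi(\lambda)-\kappa-\kappa'\lambda)\lambda^{-s-1}d\lambda-\frac\kappa s-\frac{\kappa'}{s-1}\Big).
\]
Here $\Phi(\lambda)-\kappa-\kappa'\lambda=O(\lambda^p)$, so the integral is holomorphic for $\re s<p$. Finally $|\rho^s-1|\le s(|h|+\rho)$ for $0<s\le1$.
\end{proof}

The following identity replaces the symbol calculus. Given $n$ and $r$, put
\[
m=|n|^2+r,\quad M=m+\lambda\rho,\quad b=M^{-1},\quad Y=-2i\,n\cdot\nabla,\quad L=\lap+Y+M .
\]

\begin{lemma}
For all $u,w\in H^1$, in the sense of forms,
\begin{equation}\label{var}
d_n(r)=\langle M(u-b),w-b^*\rangle+\langle(\lap+Y)u,w\rangle-\langle L^{-1}(Lu-1),L^*w-1\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Right multiplication by $e_n$ conjugates $\lap+r+\lambda\rho$ to $L$, so $d_n(r)=\tau_0(b)-\langle L^{-1}1,1\rangle$. Now expand the right side of \eqref{var}, using $Mb=1$ and $\langle Mu,b^*\rangle=\langle u,1\rangle$.
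\end{proof}

\section{The Computation of $\Phi(\lambda)$}

\subsection{Admissible Weyl factors.}

\begin{proposition}\label{twosided}
Let $\gamma=(2p-1)/(p-1)$. For real $\lambda\ge1$,
\[
\E_\lambda\lesssim\Phi(\lambda)\lesssim1+\E_{\lambda^\gamma}.
\]
Moreover $\Phi(\lambda)=o(\lambda)$ as $\lambda\to\infty$.
\end{proposition}

\begin{proof}
\emph{The lower bound.} The function $d_n(r)$ is the Laplace transform of $A_n(u)-B_n(u)$, where
\begin{align*}
A_n(u)&=e^{-u|n|^2}\tau_0(e^{-u\lambda\rho})-e^{-u|n|^2-u\lambda\tau_0(\rho)},\\
B_n(u)&=\langle e^{-u(\lap+\lambda\rho)}e_n,e_n\rangle-e^{-u|n|^2-u\lambda\tau_0(\rho)} .
\end{align*}
Both are nonnegative by Jensen's inequality, and $A_n(u)\le u\lambda\tau_0(\rho)e^{-u|n|^2}$. We may therefore sum over $n$ under the integral:
\[
\sum_nd_n(r)=\int_0^\infty e^{-ru}W(u)\,du,\qquad W(u)=\Theta(u)\tau_0(e^{-u\lambda\rho})-\Tr e^{-u(\lap+\lambda\rho)} .
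\]
We use the Golden-Thompson inequality in its Hilbert-Schmidt form,
\[
\Tr e^{-(A+B)}\le\Tr\big(e^{-A/2}e^{-B/2}\big)^2
\]
for $A\ge0$ selfadjoint and $B$ bounded selfadjoint \cite[Chapter 8]{Si}. It extends to $A=u\lap$, $B=u\lambda\rho$ by truncating $\rho$, since truncation increases the left side. With $f=e^{-u\lambda\rho/2}$ we have $|\langle fe_n,e_{n+\ell}\rangle|=|f_\ell|$. Using \eqref{poisson}, we find
\begin{align*}
W(u)&\ge\sum_\ell|f_\ell|^2\Big(\Theta(u)-e^{-u|\ell|^2/4}\sum_ne^{-u|n+\ell/2|^2}\Big)\\
&\ge\frac\pi{\tau_2u}\sum_\ell|f_\ell|^2\big(1-e^{-u|\ell|^2/4}\big)\gtrsim D_{1/u}(f).
\end{align*}
Integration in $r$ gives
\[
\Phi(\lambda)=\int_0^\infty W(u)\frac{du}u\gtrsim\int_0^\infty D_{\lambda/v}(e^{-v\rho})\frac{dv}v .
\]
On the other hand $\mu(\mu+\rho)^{-1}=\int_0^\infty e^{-y}e^{-y\rho/\mu}dy$, so by convexity
\[
\mu^2D_{\lambda\mu}\big((\mu+\rho)^{-1}\big)\le\int_0^\infty e^{-y}(1+y)\,D_{\lambda\mu/y}(e^{-y\rho/\mu})\,dy .
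\]
Integrating against $d\mu/\mu$ and putting $v=y/\mu$ yields $\E_\lambda\lesssim\Phi(\lambda)$.

\emph{The upper bound.} We have $\Phi(\lambda)=\int_0^\infty J(m)\,dm$ with $J(m)=\sum_{|n|^2<m}d_n(m-|n|^2)$. Since $d_n\le\tau_0(b)$, the range $m\le1$ contributes at most $C\tau_0(\log(1+\rho^{-1}))$. For $m=\lambda\mu\ge1$, let $\beta=(\mu+\rho)^{-1}$ and take $u=w=v/\lambda$ in \eqref{var}, with $v$ independent of $n$. The subtracted term is nonnegative, the terms with $Y$ cancel between $n$ and $-n$, and there are $O(m)$ values of $n$. Hence
\begin{equation}\label{upper}
\Phi(\lambda)\lesssim1+\int_{1/\lambda}^\infty\mu K_\lambda(\mu)\,d\mu,
\end{equation}
where
\[
K_\lambda(\mu)=\inf_{v\in H^1}\Big(\lambda\|(\mu+\rho)^{1/2}(v-\beta)\|_2^2+\|\nabla v\|_2^2\Big).
\]
Take $v=e^{-\lap/N}\beta$. Then $\|v-\beta\|_\infty\le1/\mu$, and both $\|\nabla v\|_2^2$ and $N\|v-\beta\|_2^2$ are at most $D_N(\beta)$. For any $y>0$ we have $\rho\le y+y^{1-p}\rho^p$, so
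\begin{equation}\label{split}
\|(\mu+\rho)^{1/2}(v-\beta)\|_2^2\le(\mu+y)\|v-\beta\|_2^2+\mu^{-2}y^{1-p}\tau_0(\rho^p).
\end{equation}
The choice $N=\lambda^\gamma\mu$, $y=N/\lambda$ gives
\[
K_\lambda(\mu)\le3D_{\lambda^\gamma\mu}(\beta)+\lambda^{1-p}\mu^{-1-p}\tau_0(\rho^p).
\]
Inserting this in \eqref{upper} proves the upper bound.

Finally, fix $\mu$. Taking first $y$ and then $N$ large in \eqref{split} shows that $K_\lambda(\mu)/\lambda\to0$ as $\lambda\to\infty$. The constant $v=(\mu+\tau_0(\rho))^{-1}$ gives
\[
\frac{K_\lambda(\mu)}\lambda\le\tau_0(\beta)-\frac1{\mu+\tau_0(\rho)}\le\frac{\tau_0(\psi(\rho/\mu))}{\mu}\le\tau_0(\rho^p)\mu^{-1-p},
\]
and $v=0$ gives $K_\lambda(\mu)/\lambda\le1/\mu$. Dominated convergence in \eqref{upper} shows that $\Phi(\lambda)=o(\lambda)$.
\end{proof}

\subsection{Bounded Weyl factors.}

In the rest of this section $h$ is bounded, and all constants depend only on $\tau$ and $\|h\|_\infty$. For $x\in L^2$ let
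\[
\eta_x(\Lambda)=\min_y\big(\Lambda\|x-y\|_2^2+\Lambda^{-1}\|\lap y\|_2^2\big)=\sum_n\frac{\Lambda|n|^4}{\Lambda^2+|n|^4}|x_n|^2,
\qquad \eta=\eta_\rho .
\]
This measures the energy at frequencies $|n|^2\approx\Lambda$. Clearly
\begin{equation}\label{slow}
\eta_x(\Lambda)\le D_\Lambda(x),\qquad \eta_x(c\Lambda)\le\max(c,c^{-1})\,\eta_x(\Lambda).
\end{equation}

\begin{lemma}\label{moll}
Let $\Lambda\ge1$, $\sigma=e^{-\lap/\Lambda}\rho$ and $a=(\eta(\Lambda)/\Lambda)^{1/2}$. Then $\sigma\asymp1$, $\|\nabla\sigma\|_\infty\lesssim\Lambda^{1/2}$, and
\[
\|\rho-\sigma\|_2\lesssim a,\qquad \|\nabla\sigma\|_4^2\lesssim\Lambda a,\qquad\|\nabla^j\sigma\|_2\lesssim\Lambda^{j/2}a\quad(j=2,3).
\]
Moreover $\eta_x(\Lambda)\asymp\eta(\Lambda)$ for $x=k$ and for $x=(\mu+\rho)^{-1}$, $1\le\mu\le2$.
\end{lemma}

\begin{proof}
The $L^\infty$ bounds come from the Gaussian average, and the $L^2$ bounds are read off the Fourier coefficients. Integration by parts gives
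\[
\|\nabla_i\sigma\|_4^4=-\tau_0\big(\sigma\nabla_i((\nabla_i\sigma)^3)\big)\le3\|\sigma\|_\infty\|\nabla_i\sigma\|_4^2\|\nabla_i^2\sigma\|_2,
\]
which is the $L^4$ bound. Let $f$ be analytic near a compact interval containing the spectrum of $\rho$. Differentiating the Cauchy integral for $f(\sigma)$ gives $\|\lap f(\sigma)\|_2\lesssim\|\lap\sigma\|_2+\|\nabla\sigma\|_4^2\lesssim\Lambda a$, and the resolvent identity gives $\|f(\rho)-f(\sigma)\|_2\lesssim a$. Thus $\eta_{f(\rho)}\lesssim\eta_\rho$. For the functions in the statement, the same argument applies to $f(\rho)$ and the inverse function.
\end{proof}

\begin{proposition}\label{main}
Let $\lambda\in S$ and $1\le\Lambda\le|\lambda|\le2\Lambda$. With $\sigma=e^{-\lap/\Lambda}\rho$,
\[
\Phi(\lambda)=\E(\sigma)+O(\eta(\Lambda))=\E_\Lambda(\rho)+O(\eta(\Lambda)).
\]
\end{proposition}

\begin{proof}
\emph{The trial vectors.} We keep the notation of \eqref{var} and Lemma \ref{moll}, and put $q=m+\Lambda$. Let
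\[
\beta=(m+\lambda\sigma)^{-1},\qquad u_1=-\beta\,Y(\beta),\qquad w_1=-\beta^*\,Y(\beta^*),
\]
and take $u=\beta+u_1$, $w=\beta^*+w_1$. From $\nabla\beta=-\lambda\beta(\nabla\sigma)\beta$, $\beta-b=\lambda b(\rho-\sigma)\beta$ and Lemma \ref{moll}, we get
\begin{gather*}
\|\beta\|_\infty\lesssim q^{-1},\qquad\|\nabla\beta\|_\infty\lesssim\Lambda^{3/2}q^{-2},\qquad\|\nabla\beta\|_4^2\lesssim\Lambda^3q^{-4}a,\\
\|\beta-b\|_2\lesssim\Lambda q^{-2}a,\qquad\|\nabla^j\beta\|_2\lesssim\Lambda^{1+j/2}q^{-2}a\quad(j=2,3).
\end{gather*}
Since $|n|^2\le q$ and $\Lambda\le q$, the Leibniz rule and H\"older's inequality give
\begin{gather*}
\|u_1\|_\infty\lesssim q^{-1},\qquad\|u_1\|_4^2\lesssim\Lambda^3q^{-5}a,\\
\|\nabla u_1\|_2\lesssim\Lambda^2q^{-5/2}a,\qquad\|\lap u_1\|_2\lesssim\Lambda^{5/2}q^{-5/2}a .
\end{gather*}
The same bounds hold for $w_1$. It follows that
\[
Lu-1=\lambda(\rho-\sigma)u+\lap\beta+Yu_1+\lap u_1
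\]
has $L^2$ norm $O(\Lambda a/q)$, and so does $L^*w-1$. As $\|L^{-1}\|\lesssim(\Lambda+r)^{-1}$, the last term of \eqref{var} is
\begin{equation}\label{error}
O\big(\Lambda^2a^2q^{-2}(\Lambda+r)^{-1}\big).
\end{equation}
Summed over $n$ and integrated over $r$, this is $O(\Lambda a^2)=O(\eta(\Lambda))$.

In the other two terms of \eqref{var}, the part that is odd in $n$ cancels in the sum. Their even part is
\[
\langle M(\beta-b),(\beta-b)^*\rangle+\lambda\langle(\rho-\sigma)u_1,w_1\rangle+\langle\lap u_1,w_1\rangle+F(n,r).
\]
The first three terms here are $O(\Lambda^2a^2q^{-3})$, which is covered by \eqref{error}. The last is
\begin{align*}
F(n,r)&=\langle\lap\beta,\beta^*\rangle+\langle(m+\lambda\sigma)u_1,w_1\rangle+\langle Y\beta,w_1\rangle+\langle Yu_1,\beta^*\rangle\\
&=\langle\lap\beta,\beta^*\rangle-\langle\beta\,Y(\beta),Y(\beta^*)\rangle\\
&=\tau_0\big((\nabla\beta)^2\big)-4\tau_0\big(\beta(n\cdot\nabla\beta)^2\big),
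\end{align*}
where $(\nabla\beta)^2=(\nabla_1\beta)^2+(\nabla_2\beta)^2$.

\emph{The main term.} The function $F$ is defined for all $n\in\mathbb R^2$, and its second derivatives in $n$ are $O(\Lambda^2q^{-5}\|\nabla\sigma\|_2^2)$. Apply the midpoint rule on the cells of $\Gamma$ and integrate over $r$. This replaces $\sum_n$ by $\tau_2^{-1}\int dn$ at the cost of
\[
O(\Lambda^{-1}\|\nabla\sigma\|_2^2)=O(\Lambda^{-1}\|\lap\sigma\|_2^2)=O(\eta(\Lambda)).
\]
Integrating first over the disc $|n|^2<m$, with $m$ fixed, we obtain
\[
\frac1{\tau_2}\iint F\,dn\,dr=\frac\pi{\tau_2}\int_0^\infty\Big(m\,\tau_0\big((\nabla\beta)^2\big)-m^2\tau_0\big(\beta(\nabla\beta)^2\big)\Big)dm .
\]
Since $\partial_m\beta=-\beta^2$, we have $\partial_m\tau_0((\nabla\beta)^2)=-4\tau_0(\beta(\nabla\beta)^2)$. After an integration by parts the right side becomes
\[
\frac\pi{2\tau_2}\int_0^\infty m\,\tau_0\big((\nabla\beta)^2\big)\,dm .
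\]
For fixed $\sigma$ this is holomorphic in $\lambda\notin(-\infty,0]$, and for $\lambda>0$ it equals $\E(\lambda\sigma)=\E(\sigma)$. So it equals $\E(\sigma)$ on $S$, which proves the first equality.

\emph{Comparison with $\E_\Lambda$.} Let $x=(\mu+\rho)^{-1}$, $y=(\mu+\sigma)^{-1}$ and $N=\Lambda\mu$. Then
\begin{gather*}
|D_N(x)-D_N(y)|\le N\|x-y\|_2^2+2\|\lap y\|_2\|x-y\|_2,\\
0\le\|\nabla y\|_2^2-D_N(y)\le N^{-1}\|\lap y\|_2^2 .
\end{gather*}
By Lemma \ref{moll}, $\|x-y\|_2\lesssim(1+\mu)^{-2}a$ and $\|\lap y\|_2\lesssim(1+\mu)^{-2}\Lambda a$. Therefore $\mu\,\big|D_N(x)-\|\nabla y\|_2^2\big|\lesssim(1+\mu)^{-2}\eta(\Lambda)$. Integration in $\mu$ gives the second equality.
\end{proof}

\subsection{The energy between two scales.}

The error in Proposition \ref{main} is controlled, on average, by the increments of the main term.

\begin{lemma}\label{coercive}
For $1\le\Lambda\le\Lambda'$,
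\[
\int_\Lambda^{\Lambda'}\eta(v)\frac{dv}v\lesssim\E_{\Lambda'}-\E_\Lambda+\eta(\Lambda).
\]
\end{lemma}

\begin{proof}
Let $N\le N'$ and $z>0$. The integral $\int_N^{N'}z^2(v^2+z^2)^{-1}dv$ is at most $z^2/N$, and also at most $2\min(z,N')$. Use the first bound for $z=|n|^2\le N$ and the second for $z=|n|^2>N$. This gives, for every $x\in L^2$,
\[
\int_N^{N'}\eta_x(v)\frac{dv}v\le2\big(D_{N'}(x)-D_N(x)\big)+4\eta_x(N).
\]
Take $x=(\mu+\rho)^{-1}$, $N=\Lambda\mu$ and $N'=\Lambda'\mu$, and integrate over $1\le\mu\le2$. In this range $\eta_x(\mu v)\asymp\eta(v)$, by Lemma \ref{moll} and \eqref{slow}. The other values of $\mu$ contribute nonnegatively to $\E_{\Lambda'}-\E_\Lambda$.
\end{proof}

\section{Dependence of $\zeta(0)$ on the Weyl Factor}

We need two classical facts on Laplace transforms \cite[Chapters II and V]{Wi}. By Landau's theorem, a finite abscissa of convergence of the Laplace transform of a nonnegative function is a singular point of the transform. By Karamata's theorem, if $f\ge0$ is nondecreasing and $0\le c<\infty$, then $s^2\int_0^\infty f(u)e^{-su}du\to c$ as $s\downarrow0$ if and only if $f(u)/u\to c$ as $u\to\infty$.

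\begin{theorem}\label{zetathm}
Let $\theta\in\mathbb R$, $\tau_2>0$, and let $k$ be an admissible Weyl factor. The zeta function of $\lap'$ continues meromorphically to $\re s>0$, with $s=1$ as its only pole, if and only if $\E_\Lambda=O(\Lambda^\varepsilon)$ for every $\varepsilon>0$. In that case:
\begin{itemize}
\item[(i)] $\liminf_{s\downarrow0}\zeta(s)\ge-1$, and
\[
\limsup_{s\downarrow0}\,(\zeta(s)+1)\asymp\limsup_{\Lambda\to\infty}\frac{\E_\Lambda}{\log\Lambda}\quad\text{in }[0,\infty].
\]
\item[(ii)] $\zeta(s)=-1+O(s)$ as $s\downarrow0$ if and only if $\E(\rho)<\infty$. So if $\zeta$ extends holomorphically across the origin, then $\zeta(0)\ge-1$, with equality exactly when the energy is finite.
\item[(iii)] If $k$ is bounded and $0\le c<\infty$, then $\zeta(s)\to-1+c$ as $s\downarrow0$ if and only if $\E_\Lambda/\log\Lambda\to c$.
\end{itemize}
In particular, \textup{(Z)} holds if and only if $\E_\Lambda=o(\log\Lambda)$. For bounded $k$ this is equivalent to $\sum_{|n|<N}|n|^2|k_n|^2=o(\log N)$.
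\end{theorem}

\begin{proof}
By Proposition \ref{twosided} and the monotonicity of $\E_\Lambda$, we have $\Phi\ge0$ on $[1,\infty)$ and
\begin{equation}\label{mellin}
s^{-1}\Lambda^{-s}\E_\Lambda\lesssim\M(s)\lesssim s^{-1}+\int_1^\infty\E_{\lambda^\gamma}\lambda^{-s-1}d\lambda\qquad(s>0,\ \Lambda\ge1).
\end{equation}
So the growth condition on $\E_\Lambda$ is equivalent to the convergence of $\M(s)$ for all $s>0$. This convergence gives the continuation of $\zeta$, by \eqref{zeta}. Conversely, suppose $\zeta$ has such a continuation. Then \eqref{zeta} continues $\M$ to $0<\re s<p$ with at most a pole at $s=1$. Since $\Phi(\lambda)=o(\lambda)$, we have $(s-1)\M(s)\to0$ as $s\downarrow1$, so there is no pole. By Landau's theorem, $\M(s)$ converges for all $s>0$.

Now \eqref{zeta} reads
\[
\zeta(s)+1=(1+O(s^2))\,s^2\M(s)+O(s).
\]
Statements (i) and (ii) follow from \eqref{mellin}, taking $\Lambda=e^{1/s}$ in the lower bound.

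Let $k$ be bounded. By Fubini's theorem and Lemma \ref{coercive},
\[
\int_1^\infty\eta(\lambda)\lambda^{-s-1}d\lambda=s\int_1^\infty\Big(\int_1^\lambda\eta(v)\frac{dv}v\Big)\lambda^{-s-1}d\lambda\lesssim1+s\int_1^\infty\E_\lambda\lambda^{-s-1}d\lambda .
\]
Proposition \ref{main} therefore gives $\M(s)=(1+O(s))\int_1^\infty\E_\lambda\lambda^{-s-1}d\lambda+O(1)$, and (iii) follows from Karamata's theorem.

For the last assertion, let $\Sigma(N)=\sum_{|n|<N}|n|^2|k_n|^2$. Then
\[
\Sigma(N)\le D_{N^2}(k)\le\Sigma(N)+\sum_{j\ge0}4^{-j}\Sigma(2^{j+1}N),
\]
and $D_{N^2}(k)\asymp\E_{N^2}$ by Lemma \ref{energylemma}.
\end{proof}

The heat trace sees each frequency scale separately, and so requires more of $k$.

\begin{theorem}\label{heatthm}
Let $\theta\in\mathbb R$, $\tau_2>0$, and let $k$ be a bounded Weyl factor. Then
\[
\Big|\Tr e^{-t\lap'}-\frac{\pi\tau_0(k^{-2})}{\tau_2t}\Big|\lesssim\eta_k(1/t)+e^{-c/t}\qquad(0<t\le1),
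\]
and, in $[0,\infty]$,
\begin{equation}\label{equiv}
\limsup_{t\downarrow0}\Big|\Tr e^{-t\lap'}-\frac{\pi\tau_0(k^{-2})}{\tau_2t}\Big|\asymp\limsup_{N\to\infty}\sum_{N\le|n|<2N}|n|^2|k_n|^2 .
\end{equation}
The constants depend only on $\tau$ and $\|h\|_\infty$. In particular, \textup{(H)} holds if and only if the right side of \eqref{equiv} vanishes.
\end{theorem}

\begin{proof}
By \eqref{poisson}, the quantity to be estimated is $R(t)+O(e^{-c/t})$. Let $\Lambda=1/t$. Applying Proposition \ref{main} at $\lambda=2^{i+1}\Lambda$, once with $2^i\Lambda$ and once with $2^{i+1}\Lambda$, gives $\E_{2^{i+1}\Lambda}-\E_{2^i\Lambda}\lesssim\eta(2^i\Lambda)$. Hence, for $z\in\mathcal C$ with $2^j\le|z|\le2^{j+1}$,
\[
|\Phi(z/t)-\E_\Lambda|\lesssim\sum_{i=0}^j\eta(2^i\Lambda)\lesssim|z|\,\eta(\Lambda)
\]
by \eqref{slow}. Since $\int_{\mathcal C}e^zdz=0$, formula \eqref{heat} gives $|R(t)|\lesssim\eta(1/t)\asymp\eta_k(1/t)$. This is the first assertion.

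If $\epsilon(N)$ denotes the sum in \eqref{equiv}, then $\eta_k(N^2)\asymp\sum_{j\in\mathbb Z}4^{-|j|}\epsilon(2^jN)$. Thus $\limsup\epsilon\asymp\limsup\eta$, and it remains to show that $\limsup\eta\lesssim\delta$ for every finite $\delta>\limsup_{t\downarrow0}|R(t)|$.

If such a $\delta$ exists, then $R$ is bounded on $(0,\infty)$. Integrating the second identity of \eqref{heat} gives $\Phi'(\lambda)=\int_0^\infty e^{-\lambda t}R(t)\,dt$; the constant of integration vanishes because $\Phi(\lambda)=o(\lambda)$. So there is $u_0\ge1$ with $|\lambda\Phi'(\lambda)|\le\delta$ for $\lambda\ge e^{u_0}$. By \eqref{slow}, Lemma \ref{energylemma} and Proposition \ref{twosided}, we first get
\begin{equation}\label{apriori}
\eta(\lambda)\lesssim\E_\lambda\lesssim\Phi(\lambda)=O(\log\lambda).
\end{equation}
Fix $u>u_0+1$ and put $I(r)=\int_{u-r}^{u+r}\eta(e^v)\,dv$. For $1\le r\le u-u_0$, Lemma \ref{coercive} and Proposition \ref{main} give
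\[
I(r)\le C\big(|\Phi(e^{u+r})-\Phi(e^{u-r})|+\eta(e^{u+r})+\eta(e^{u-r})\big)\le2C\delta r+CI'(r),
\]
where $C$ depends only on $\tau$ and $\|h\|_\infty$. Hence $(e^{-r/C}I)'\ge-2\delta re^{-r/C}$, and so
\[
e^{-1/C}I(1)\le2C^2\delta+e^{-(u-u_0)/C}I(u-u_0).
\]
By \eqref{apriori}, $I(u-u_0)=O(u^2)$, so the last term tends to $0$ as $u\to\infty$. Since $\eta(e^u)\lesssim I(1)$ by \eqref{slow}, the proof is complete.
\end{proof}

A Lipschitz Weyl factor lies in $H^1$, so it satisfies both (Z) and (H). No smaller H\"older exponent suffices.

\begin{corollary}\label{example}
For every $\theta$, $\tau$ and $c\ge0$ there is a positive invertible $k\in A_\theta$ such that $\|\alpha_y(k)-k\|_\infty=O(|y|^{1-\varepsilon})$ for all $0<\varepsilon<1$, and $\zeta(s)\to-1+c$ as $s\downarrow0$.
\end{corollary}

\begin{proof}
Identify functions of $U$ with functions on the circle by $U=e^{ix}$, and let
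\[
\rho=k^{-2}=1+\omega\sum_{j\ge j_0}2^{-j}\cos(2^jx),\qquad 0\le\omega\le2^{j_0-2}.
\]
Then $1/2\le\rho\le3/2$, the H\"older estimates hold, and $\eta$ is bounded. Put $\sigma=e^{-\lap/\Lambda}\rho$. It commutes with its derivatives, so Proposition \ref{main} gives
\[
\E_\Lambda=\frac{\pi}{12\tau_2}\tau_0\big(\sigma^{-2}\sigma'^2\big)+O(1),\qquad
\sigma'=-\omega\sum_{j\ge j_0}e^{-4^j/\Lambda}\sin(2^jx).
\]
The mean of $\sigma'^2$ is $\omega^2\log\Lambda/(2\log4)+O(1)$. Each of its other Fourier coefficients stays bounded, because a nonzero integer has only finitely many representations as $\pm2^i\pm2^j$. Thus $\sigma'^2/\log\Lambda$ converges weakly, as a measure, to the constant $\omega^2/(2\log4)$. Since $\sigma\to\rho$ uniformly,
\[
\frac{\E_\Lambda}{\log\Lambda}\longrightarrow\frac{\pi\omega^2\tau_0(\rho^{-2})}{24\,\tau_2\log4}.
\]
This limit is continuous in $\omega$, vanishes at $\omega=0$, and exceeds $c$ at $\omega=2^{j_0-2}$ when $j_0$ is large. It therefore equals $c$ for some $\omega$, and Theorem \ref{zetathm}(iii) applies.
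\end{proof}

\end{document}
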